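\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\dbA{{\mathbb A}} \def\dbC{{\mathbb C}} \def\dbQ{{\mathbb Q}} \def\dbZ{{\mathbb Z}}
\def\cL{{\mathcal L}} \def\cP{{\mathcal P}} \def\cS{{\mathcal S}}
\def\cT{{\mathcal T}} \def\cV{{\mathcal V}} \def\cZ{{\mathcal Z}}
\def\bfa{{\mathbf a}} \def\bfc{{\mathbf c}} \def\bfe{{\mathbf e}}
\def\bfp{{\mathbf p}} \def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}}

\begin{document}
\title[Strong paucity in many variables]{Strong paucity in many variables for the\\ Br\"udern-Robert and Vinogradov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be large, and suppose that $k<s\le k\log k/(3\log\log k)$. We prove that the system
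\[
x_1^{2j-1}+\ldots +x_s^{2j-1}=y_1^{2j-1}+\ldots +y_s^{2j-1}\quad (1\le j\le k)
\]
has $O(P^{s-k+o(k)})$ non-diagonal integral solutions with $1\le x_i,y_i\le P$, and that the same is true of Vinogradov's system of degree $k$. The estimates of Vaughan and Wooley, of Br\"udern and Robert, and of Wooley concern the case $s=k+1$, and here we reduce the exponent from order $\sqrt{k}$ to $O((\log k)^2)$. No exponent smaller than $s-k$ is admissible if there is even one non-diagonal solution with $s=k+1$.
\end{abstract}

\maketitle

\section{Introduction}
We investigate the integral solutions of the simultaneous equations
\begin{equation}\label{1.1}
\sum_{i=1}^{2s}z_i^{2j-1}=0\quad (1\le j\le k).
\end{equation}
Let $V_{s,k}(P)$ count those with $|z_i|\le P$ $(1\le i\le 2s)$. A solution is called {\it trivial} when its coordinates can be arranged in $s$ pairs, each having sum zero. The number $L_s(P)$ of trivial solutions in this box satisfies
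\[
L_s(P)=\frac{(2s)!}{s!}P^s+O(P^{s-1}),
\]
and when $s\le k$ there are no others. For $s=k+1$, Br\"udern and Robert \cite{BR2012} proved that almost all solutions are trivial. Wooley \cite{Woo2026} has recently obtained the much stronger estimate
\begin{equation}\label{1.2}
V_{k+1,k}(P)-L_{k+1}(P)\ll P^{\sqrt{8k+9}-1+\varepsilon},
\end{equation}
which saves a factor $P^{k-o(k)}$ over the main term. Both arguments rest on divisor estimates applied to identities that are special to the case $s=k+1$. Our purpose is to show that a saving of the same strength persists when $s$ is any fixed multiple of $k$, and indeed when $s$ is almost as large as $k\log k$.

\begin{theorem}\label{theorem1.1}
There are absolute constants $k_0$ and $C$ with the following property. Suppose that $k\ge k_0$ and
\begin{equation}\label{1.3}
k<s\le \frac{k\log k}{3\log\log k}.
\end{equation}
Put $u=s-k$ and
\[
\lambda_{s,k}=u+C\Bigl( \frac{u}{\log (2u)}+(\log k)^2\Bigr) .
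\]
Then
\[
V_{s,k}(P)-L_s(P)\ll P^{\lambda_{s,k}}.
\]
In particular, one has
\[
V_{s,k}(P)-L_s(P)\ll P^{s-k+O(k/\log\log k)}.
\]
\end{theorem}

When $s=k+1$, the exponent here is $O((\log k)^2)$. This improves on \eqref{1.2}, and also on the exponent $O(k^{1/3})$ contemplated in \cite[\S4]{Woo2026}. For larger $s$, the leading term of $\lambda_{s,k}$ is the natural limit. Given one non-trivial solution with $s=k+1$, we may dilate it and append $u-1$ cancelling pairs, thereby obtaining $\gg P^u$ non-trivial solutions of \eqref{1.1}.

The method applies equally to Vinogradov's system
\begin{equation}\label{1.4}
\sum_{i=1}^s x_i^j=\sum_{i=1}^s y_i^j\quad (1\le j\le k).
\end{equation}
Let $J_{s,k}(P)$ count its solutions with $1\le x_i,y_i\le P$, and let $L_s^*(P)$ count those in which $\bfy$ is a permutation of $\bfx$.

\begin{theorem}\label{theorem1.2}
Under the hypotheses of Theorem \ref{theorem1.1}, one has
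\[
J_{s,k}(P)-L_s^*(P)\ll P^{\lambda_{s,k}}.
\]
In particular, one has
\[
J_{s,k}(P)-L_s^*(P)\ll P^{s-k+O(k/\log\log k)}.
\]
\end{theorem}

Since $L_s^*(P)$ is a polynomial in $P$ with leading term $s!P^s$, this determines the first $k-o(k)$ terms in the asymptotic expansion of Vinogradov's mean value. It is a classical conjecture that \eqref{1.4} has a non-diagonal solution with $s=k+1$, an {\it ideal} solution of the Prouhet-Tarry-Escott problem, for every $k$ (see \cite{BI1994}). Thus the exponent in Theorem \ref{theorem1.2} cannot be taken below $s-k$ without disproving that conjecture.

Vaughan and Wooley \cite{VW1997} obtained the exponent $\sqrt{4k+5}+\varepsilon$ in this problem when $s=k+1$. The main conjecture, proved in \cite{BDG2016} and \cite{Woo2019}, gives $J_{s,k}(P)\ll P^{s+\varepsilon}$ for $s\le k(k+1)/2$, but it does not separate the diagonal solutions from the rest. The problem of establishing paucity with additional variables is raised by Wooley in \cite{Woo2023}, and we know of no published result of this kind for \eqref{1.1} or \eqref{1.4} with $s\ge k+2$. Salberger and Wooley \cite{SW2010} do accommodate many variables, but only for equations whose degrees are very large in terms of $s$. Paucity is expected to hold for $s$ as large as a constant multiple of $k^2$, and we do not reach that range.

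There are two ingredients in the proof. The first is geometric. We show that a non-trivial subvariety of \eqref{1.1} or \eqref{1.4} having dimension $s-k+G+2$, where $\log k\le G<k$, has degree at least $(G/(5\log k))^G$. For this we use a form of the multiplicative identities of \cite{VW1997, BR2012}, which we apply to valuations of a function field rather than to the factorisation of integers. The valuations are attached to flags of subvarieties, as in the theory of Newton-Okounkov bodies \cite{KK2012, LM2009}. The identity is prepared in \S2, and the degree bound is proved in \S3.

The second ingredient, supplied in \S4, is a version of the determinant method of Bombieri and Pila \cite{BP1989} and Heath-Brown \cite{HB2002}. In its usual affine form (see \cite{Mar2010}), the method covers the points on a variety of dimension $m$ and degree $\delta$ by $O(P^{m\delta^{-1/m}+\varepsilon})$ divisors. Repeated use of this estimate is too costly for us, and we remove the factor $m$ from the exponent in the iteration. To do so we develop Salberger's device \cite{Sal2023} of comparing the auxiliary varieties attached to moduli that differ by one prime. In \S5 we deduce a generalisation of Theorems \ref{theorem1.1} and \ref{theorem1.2}, and in \S6 we describe the limits of the method. An elementary estimate is deferred to \S7.

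Throughout, the integer $P$ is large and $\varepsilon$ is an arbitrary positive number. Implicit constants multiplying powers of $P$ may depend on every parameter other than $P$. Those occurring in exponents, and those in \S7, are absolute. Varieties are affine and defined over $\dbC$, and the degree of a closed set is the sum of the degrees of its irreducible components. We use freely B\'ezout's inequality, and the fact that degree does not increase on taking the closure of a linear image (see \cite{Hei1983}). We also use the standard fact that the ideal of a variety of bounded degree in a fixed affine space is generated in bounded degree. In particular, its singular locus has bounded degree.

\section{A multiplicative identity and a reduction}
We treat both systems at once. Fix $k\ge 2$, $d\ge 1$ and $b\in \{d,2d\}$, and let $\cV_s\subseteq \dbA^{2s}$ be the cone defined by
\begin{equation}\label{2.1}
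\sum_{i=1}^s\bigl( x_i^{d+(j-1)b}-y_i^{d+(j-1)b}\bigr) =0\quad (1\le j\le k).
\end{equation}
When $d=1$, the choices $b=1$ and $b=2$ give \eqref{1.4} and \eqref{1.1} respectively. Define a polynomial $R_s(T)$, with coefficients in $\dbZ[\bfx,\bfy]$, as follows. When $b=d$, put
\[
R_s(T)=\prod_{i=1}^s(T-x_i^d)-\prod_{i=1}^s(T-y_i^d).
\]
When $b=2d$, put
\[
f(T)=\prod_{i=1}^s(T-x_i^d)(T+y_i^d)\quad \text{and}\quad 2TR_s(T^2)=f(T)-f(-T).
\]
Let $\cT_s\subseteq \cV_s$ be the set on which all coefficients of $R_s$ vanish, and let $\cL_s$ be the linear space $\bfx=\bfy$. We call a subvariety of $\cV_s$ {\it non-trivial} if it is not contained in $\cT_s$.

\begin{lemma}\label{lemma2.1}
The following statements hold.
\begin{enumerate}
\item[(a)] At every point of $\cV_s$, the polynomial $R_s(T)$ is zero or has degree less than $s-k$.
\item[(b)] The set $\cT_s$ is a finite union of images of $\cL_s$ under invertible linear maps that preserve both $\cV_s$ and $\cT_s$.
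\item[(c)] When $x_s=y_s$, one has $R_s(T)=(T-x_s^b)R_{s-1}(T)$.
\item[(d)] Write $z_{c,\omega}=y_c$ when $\omega^d=1$, and $z_{c,\omega}=x_c$ otherwise. Then for $1\le a\le s$,
\begin{equation}\label{2.2}
R_s(x_a^b)=-\prod_{\omega^d=1}(x_a-\omega y_a)\prod_{c\ne a}\prod_{\omega^b=1}(x_a-\omega z_{c,\omega}).
\end{equation}
\item[(e)] When $s>k$, one has $\dim \cV_s\le 2s-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $b=d$, assertion (a) follows from Newton's identities. When $b=2d$, the roots of $f(T)$ and of $f(-T)$ have the same power sums of orders $1,\ldots ,2k$, and the same reasoning applies.

When $b=d$, a point lies in $\cT_s$ precisely when the $y_i^d$ are a permutation of the $x_i^d$. We obtain (b) by permuting the $y_i$ and multiplying them by $d$-th roots of unity. When $b=2d$, choose $\omega_0$ with $\omega_0^d=-1$, and put $\mathbf z=(\bfx,\omega_0\bfy)$, so that $f(T)=\prod (T-z_i^d)$. A point lies in $\cT_s$ precisely when $f$ is even, that is, when the $z_i^d$ cancel in pairs. We now obtain (b) by permuting the $z_i$ and multiplying them by $d$-th roots of unity.

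Assertion (c) is immediate, as is (d) when $b=d$. When $b=2d$, we substitute $T=x_a^d$ in the definition of $R_s$ to obtain the polynomial identity
\[
2x_a^dR_s(x_a^b)=-2x_a^d(x_a^d-y_a^d)\prod_{c\ne a}(x_a^d+x_c^d)(x_a^d-y_c^d),
\]
and (d) follows. Finally, each component of $\cV_s$ contains the origin, and by (a) its intersection with $\cT_s$ is cut out by $s-k$ equations. Since $\dim \cT_s=s$, this gives (e).
\end{proof}

To exploit \eqref{2.2}, we need a variety that meets $\cL_s$ in codimension one. The next lemma produces one without increasing the degree.

\begin{lemma}\label{lemma2.2}
Let $\kappa\ge 0$, and let $Z\subseteq \cV_s$ be a non-trivial irreducible variety with $\dim Z\ge s-\kappa+1$. Then there exist an integer $n>k$, a non-trivial irreducible cone $Y\subseteq \cV_n$, and an irreducible cone $D\subseteq Y\cap \cL_n$, such that
\[
\deg Y\le \deg Z\quad \text{and}\quad \dim Y-1=\dim D\ge n-\kappa .
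\]
\end{lemma}

\begin{proof}
Consider the pairs $(n,Y)$ in which $Y\subseteq \cV_n$ is a non-trivial irreducible cone with $\deg Y\le \deg Z$ and $\dim Y\ge n-\kappa+1$. One such pair is obtained by taking $n=s$ and letting $Y$ be the closure of $\dbC Z$. Indeed, this is the closure of a linear image of the cone over the projective closure of $Z$. Choose a pair with $n+\dim Y$ minimal, and note that $n>k$ by Lemma \ref{lemma2.1}(a).

Let $D$ be a component of the non-empty cone $Y\cap \cT_n$. By Lemma \ref{lemma2.1}(b), we may suppose that $D\subseteq \cL_n$. It suffices to rule out the possibility that $\dim Y\ge \dim D+2$. In that event, for each $i$ let $Y_i$ be a component of $Y\cap \{x_i=y_i\}$ containing $D$. Then $\deg Y_i\le \deg Y$ and $\dim Y_i\ge \dim Y-1>\dim D$. Since $D$ is a component of $Y\cap \cT_n$, the cone $Y_i$ is non-trivial.

If $D=\cL_n$, choose $i$ with $Y_i\ne Y$. Then $\dim Y_i\ge n+1$, and the pair $(n,Y_i)$ contradicts minimality.

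Suppose instead that $D\ne \cL_n$. Let $\ell_i$ be the line on which $x_i=y_i$ and all other coordinates vanish. These lines span $\cL_n$, so there is an index $i$ with $D+\ell_i\ne D$. We claim that $Y_i+\ell_i\ne Y_i$. For otherwise $D+\ell_i$ would be an irreducible subset of $Y\cap \cT_n$ strictly containing $D$. It follows that the projection deleting $x_i$ and $y_i$ is generically finite on $Y_i$. The closure $Y'$ of its image lies in $\cV_{n-1}$, and is non-trivial by Lemma \ref{lemma2.1}(c). Moreover, one has $\deg Y'\le \deg Z$ and $n-\kappa\le \dim Y'\le \dim Y$. Thus $(n-1,Y')$ contradicts minimality.
\end{proof}

\section{Degrees of non-trivial subvarieties}
The main geometric result of the paper is the following.

\begin{theorem}\label{theorem3.1}
Let $G$ be an integer with $1\le G\le k-1$, and let $Z\subseteq \cV_s$ be a non-trivial irreducible variety with $\dim Z\ge s-k+G+2$. Then
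\[
\deg Z\ge \frac{1}{k}\Bigl( \frac{b}{k^{1/G}-1}\Bigr)^G.
\]
In particular, when $G\ge \log k$, one has
\[
\deg Z\ge \Bigl( \frac{bG}{5\log k}\Bigr)^G.
\]
\end{theorem}

We detect large degree through ramification. The groups $\dbZ^r$ and $\dbQ^r$ are ordered lexicographically.

\begin{lemma}\label{lemma3.2}
Let $Y$ be an irreducible variety of dimension $r$, and let $v:\dbC(Y)^\times\rightarrow \dbZ^r$ be a surjective valuation that is trivial on $\dbC$. Let $h_1,\ldots ,h_r$ be polynomials, none vanishing identically on $Y$. Then
\[
\bigl| \det \bigl( v(h_1),\ldots ,v(h_r)\bigr) \bigr| \le (\deg Y)\prod_{i=1}^r\deg h_i.
\]
\end{lemma}

\begin{proof}
We may suppose that the determinant is non-zero. Distinct monomials in the $h_i$ then have distinct valuations. Hence the $h_i$ are algebraically independent, and the value group of $K_0=\dbC(h_1,\ldots ,h_r)$ is generated by the $v(h_i)$. Its index in $\dbZ^r$ is the absolute value of the determinant. Elements whose values lie in distinct cosets are linearly independent over $K_0$, so this index is at most $[\dbC(Y):K_0]$. The latter is the number of points in a general fibre of $(h_1,\ldots ,h_r):Y\rightarrow \dbA^r$, and B\'ezout's inequality completes the proof.
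\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3.1}]
We apply Lemma \ref{lemma2.2} with $\kappa=k-1-G$, and put $l=\dim D$ and $K=\dbC(Y)$. Thus $\dim Y=l+1$ and $n-l\le \kappa$, and it suffices to bound $\deg Y$ from below.

We begin by constructing a flag. Put $D_{-1}=Y$ and $D_0=D$. For $1\le i\le l$, choose an index $a_i$ such that $x_{a_i}$ does not vanish identically on $D_{i-1}$, and let $D_i$ be a component of $D_{i-1}\cap \{x_{a_i}=0\}$. Such an index exists because $D_{i-1}$ is a cone of positive dimension inside $\cL_n$. Then $\dim D_i=l-i$, and $D_l$ is the origin.

Next we attach a valuation to this flag. Put $E_{-1}=Y$. Given an irreducible variety $E_{i-1}$ with a finite map onto $D_{i-1}$, choose a prime divisor $E_i$ of its normalisation that maps onto $D_i$, and fix a uniformiser $\pi_i$ along $E_i$. For $h\in K^\times$, put $h^{(0)}=h$, and define successively
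\[
v_i(h)=\text{ord}_{E_i}h^{(i)}\quad \text{and}\quad h^{(i+1)}=\bigl( h^{(i)}\pi_i^{-v_i(h)}\bigr) \big|_{E_i}\quad (0\le i\le l).
\]
Then $v=(v_0,\ldots ,v_l)$ is a valuation of $K$ with value group $\dbZ^{l+1}$. We extend it to an algebraic closure $\overline K$, with values in $\dbQ^{l+1}$.

When $v(\xi)>0$, we define the {\it level} of $\xi$ to be the least $i$ for which $v_i(\xi)\ne 0$. The element $0$ is given level $0$, and elements with $v(\xi)\le 0$ have no level. By construction, a polynomial has level $i$ when it vanishes on $D_i$ but not on $D_{i-1}$, and has valuation $0$ when it does not vanish on $D_l$. In particular, the coordinate $x_{a_i}$ has level $i$, and we write $\gamma_i=v_i(x_{a_i})\ge 1$.

Let $w_i$ be the number of the coordinates $x_1,\ldots ,x_n$ having level $i$. Since $Y$ is non-trivial, the polynomial $R_n$ is a non-zero element of $K[T]$. Write
\[
R_n(T)=A\prod_\xi (T-\xi)
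\]
over $\overline K$, and let $\sigma_i$ be the number of its roots of level $i$, counted with multiplicity. Then $w_i\ge 1$ for $1\le i\le l$, and on recalling Lemma \ref{lemma2.1}(a), we have
\begin{equation}\label{3.1}
\sum_{i=1}^l(w_i-1)\le n-l\le \kappa\quad \text{and}\quad \sum_{i=0}^l\sigma_i\le n-k-1.
\end{equation}

Consider now an index $i\ge 1$ with $\sigma_i=0$, and write $a=a_i$. We compute the valuations of the two sides of \eqref{2.2}. We use $\equiv_i$ to indicate that two vectors agree in the coordinates $0,\ldots ,i$, and $\bfe_i$ for the $i$-th unit vector. A root $\xi$ of level less than $i$ satisfies $v(x_a^b-\xi)=bv(x_a)$. Every other root has valuation smaller than that of $x_a^b$, so that $v(x_a^b-\xi)=v(\xi)$, and for such a root one has $v(\xi)\equiv_i\mathbf 0$ unless $v(\xi)<0$. Hence $R_n(x_a^b)\ne 0$ in $K$, and
\begin{equation}\label{3.2}
v\bigl( R_n(x_a^b)\bigr) \equiv_i\bfc+b\gamma_i\Bigl( \sum_{h<i}\sigma_h\Bigr) \bfe_i,\quad \text{where}\quad \bfc=v(A)+\sum_{v(\xi)<0}v(\xi).
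\end{equation}
Notice that $\bfc$ does not depend on $i$.

Let $\rho_i$ be the product of those linear factors on the right hand side of \eqref{2.2} that vanish on $D_{i-1}$. On $\cL_n$, the factors belonging to an index $c$ take the form $x_a-\omega x_c$, with distinct values of $\omega$. This applies also to $c=a$. Since $x_a$ does not vanish on $D_{i-1}$, at most one of these factors vanishes there, and if one does, then $x_c$ has level $i$. Consequently
\begin{equation}\label{3.3}
\deg \rho_i\le w_i.
\end{equation}
Also, the factor $x_a-y_a$ occurs in $\rho_i$, and so $v_0(\rho_i)\ge 1$.

Each factor not occurring in $\rho_i$ has valuation $\equiv_i t\bfe_i$ for some $t\ge 0$. If $x_c$ has level less than $i$, then so does $y_c$, and all $b$ factors belonging to $c$ have valuation $v(x_a)$. On comparing with \eqref{3.2}, we therefore find that
\begin{equation}\label{3.4}
v(\rho_i)\equiv_i\bfc-B_i\bfe_i,\quad \text{where}\quad B_i\ge b\gamma_i\sum_{h<i}(w_h-\sigma_h).
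\end{equation}

It remains to find many indices for which the last sum is large. Put
\[
t_i=i-\sum_{h\le i}\sigma_h\quad (0\le i\le l).
\]
Then $t_0\le 0$ and $t_i-t_{i-1}=1-\sigma_i\le 1$, while \eqref{3.1} shows that $t_l\ge k+1-\kappa=G+2$. For $1\le g\le G+2$, let $i(g)$ be the least $i$ with $t_i=g$. These indices increase strictly with $g$, and satisfy $\sigma_{i(g)}=0$ and $t_{i(g)-1}=g-1$. Write
\[
S_g=w_{i(1)}+\ldots +w_{i(g)}.
\]
Then $S_1\ge 1$, and by \eqref{3.1} one has $S_{G+2}\le G+2+\kappa=k+1$. Furthermore, when $g\ge 2$,
\begin{equation}\label{3.5}
\sum_{h<i(g)}(w_h-\sigma_h)\ge t_{i(g)-1}+\sum_{1\le h<i(g)}(w_h-1)\ge S_{g-1}.
\end{equation}

We now apply Lemma \ref{lemma3.2} to polynomials $h_0,\ldots ,h_l$. We take $h_0=\rho_{i(G+2)}$, we take $h_{i(g)}=\rho_{i(g)}$ for $2\le g\le G+1$, and we take $h_i=x_{a_i}$ for the remaining indices $i$. In the matrix with rows $v(h_i)$, subtract row $0$ from each row $i(g)$ with $2\le g\le G+1$. By \eqref{3.4}, the result is triangular. Its diagonal entry is $v_0(h_0)\ge 1$ in row $0$, is $-B_{i(g)}$ in each modified row, and is $\gamma_i\ge 1$ elsewhere. Hence \eqref{3.3}, \eqref{3.4} and \eqref{3.5} yield
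\[
\deg Y\ge \frac{1}{w_{i(G+2)}}\prod_{g=2}^{G+1}\frac{bS_{g-1}}{w_{i(g)}}.
\]
Here $w_{i(G+2)}\le k$, and by H\"older's inequality,
\[
1+\prod_{g=2}^{G+1}\Bigl( \frac{w_{i(g)}}{S_{g-1}}\Bigr)^{1/G}\le \prod_{g=2}^{G+1}\Bigl( 1+\frac{w_{i(g)}}{S_{g-1}}\Bigr)^{1/G}=\Bigl( \frac{S_{G+1}}{S_1}\Bigr)^{1/G}\le k^{1/G}.
\]
This proves the first assertion. When $G\ge \log k$, one has $k\le e^G$ and $k^{1/G}-1\le (e-1)(\log k)/G$. The second assertion follows, since $e(e-1)<5$.
\end{proof}

\section{The determinant method in every codimension}
In this section we convert lower bounds for degrees into upper bounds for numbers of integral points. No special property of \eqref{2.1} is needed.

\begin{theorem}\label{theorem4.1}
Let $\cT\subseteq \cV\subseteq \dbA^N$ be closed sets with $\dim \cV\le M$, and let
\[
1\ge \theta_1\ge \theta_2\ge \ldots \ge \theta_M>0.
\]
Suppose that, for $1\le m\le M$, every irreducible $m$-dimensional subvariety of $\cV$ not contained in $\cT$ has degree at least $\theta_m^{-m}$. Then the number of integral points of $\cV\setminus \cT$ in $[-P,P]^N$ is $O(P^{\theta_1+\ldots +\theta_M+\varepsilon})$.
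\end{theorem}

We require two familiar lemmata, whose proofs we include in the form needed here. The first is the $p$-adic determinant argument of \cite{HB2002}.

\begin{lemma}\label{lemma4.2}
Given $N$, $B$ and $\eta>0$, there is an integer $H$ such that the following holds for all large $P$. Let $Z\subseteq \dbA^N$ be irreducible, of dimension $m\ge 1$ and degree $\delta\le B$, and let $\bfx\in Z\cap \dbZ^N$. Let $q\ge P^{\delta^{-1/m}+\eta}$ be squarefree. Suppose that $N-m$ integral polynomials vanish on $Z$, and that some maximal minor of their Jacobian matrix at $\bfx$ is coprime to $q$. Then there is a polynomial of degree at most $H$, not vanishing identically on $Z$, that vanishes at all integral points $\bfy\in Z\cap [-P,P]^N$ with $\bfy\equiv \bfx \pmod q$.
\end{lemma}

\begin{proof}
For general linear forms $\ell_0,\ldots ,\ell_m$, the products $\ell_0^{e_0}\cdots \ell_m^{e_m}$ with $e_0<\delta$ are linearly independent on $Z$. Thus the polynomials of degree at most $h+\delta$ span a space of dimension at least $\delta h^m/m!$ on $Z$. We may therefore choose monomials $\mu_1,\mu_2,\ldots$, linearly independent on $Z$, with
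\[
\deg \mu_i\le (m!\,i/\delta)^{1/m}+B+1.
\]
Let $\bfy_1,\ldots ,\bfy_E$ be any points of the stated kind, and put
\[
\Delta=\det \bigl( \mu_i(\bfy_j)\bigr)_{1\le i,j\le E}\quad \text{and}\quad \Sigma=\sum_{i=1}^E(m!\,i)^{1/m}.
\]
Then $|\Delta|\le E!\,P^{\delta^{-1/m}\Sigma+(B+1)E}$.

Let $p\mid q$. By the implicit function theorem over $\dbZ_p$, each $\mu_i(\bfy)$ is given at these points by a power series over $\dbZ_p$ in $m$ of the coordinates of $\bfy-\bfx$, all of which are divisible by $p$. When the monomials in $m$ variables are listed by degree, the $i$-th has degree at least $(m!\,i)^{1/m}-m$. On expanding $\Delta$ multilinearly, and noting that terms with a repeated monomial vanish, we see that $\text{ord}_p\Delta\ge \Sigma-mE$. Hence either $\Delta=0$ or $|\Delta|\ge q^{\Sigma-mE}$.

Since $\Sigma/E\rightarrow \infty$ with $E$, we can fix $E$ in terms of $N$, $B$ and $\eta$ so that the second alternative is impossible for large $P$. The vectors $(\mu_1(\bfy),\ldots ,\mu_E(\bfy))$ then span a proper subspace of $\dbQ^E$, and a linear combination of the $\mu_i$ has the required properties.
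\end{proof}

\begin{lemma}\label{lemma4.3}
Let $W\subseteq \dbA^N$ be closed, of dimension at most $m$ and degree at most $B$. Then $W\cap \dbZ^N$ meets $O_{N,B}(p^m)$ residue classes modulo any prime $p$.
\end{lemma}

\begin{proof}
The projection of $W$ onto any $m+1$ coordinates lies in a hypersurface of degree at most $B$. By linear algebra, some primitive integral polynomial of degree at most $B$ in these coordinates vanishes on $W\cap \dbZ^N$. The reductions of all these polynomials define a set of dimension at most $m$ and of bounded degree over $\overline{\mathbb F}_p$. Such a set has $O_{N,B}(p^m)$ points over $\mathbb F_p$.
\end{proof}

We wish to use the same primes again each time the dimension falls. The difficulty is that an auxiliary variety constructed from a prime $p$ may well be singular modulo $p$. The proof below shows that the only varieties needing attention are those that can also be constructed without $p$, and for these most primes are harmless.

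\begin{proof}[Proof of Theorem \ref{theorem4.1}]
Let $\cS$ be the set of points to be counted. Fix $\eta>0$, and let $\cP$ be the set of primes in $(P^\eta,2P^\eta]$. In this proof, the terms $O(1)$ and $o(1)$ refer to the limit $P\rightarrow \infty$, and are uniform in all points, primes and residue classes.

By an {\it $m$-cover of length $n$} we mean a rule assigning, to each $\bfp\in \cP^n$ and each class $\bfa\in \dbZ^N$ modulo $p_1\cdots p_n$, a closed set $W(\bfp,\bfa)\subseteq \cV$ of dimension at most $m$ and degree $O(1)$. We require that for every $\bfx\in \cS$, one has $\bfx\in W(\bfp,\bfx)$ for all but a proportion $o(1)$ of the tuples $\bfp$. A cover may be lengthened by ignoring the additional primes. Put $n_{M+1}=0$ and
\[
n_m=\lceil \theta_m/\eta\rceil +M-m+1\quad (1\le m\le M),
\]
so that $n_m>n_{m+1}$ and $\eta n_m\ge \theta_m+\eta$.

We claim that for $0\le m\le M$ there is an $m$-cover $W_m$ of length $n_{m+1}$. We may take $W_M=\cV$. Suppose that $m\ge 1$ and that $W_m$ has been constructed. Put $n=n_m$, and lengthen $W_m$ to a cover $W$ of length $n-1$. Let $B=O(1)$ bound the degrees of its sets, and let $B'=O(1)$ be such that the ideals of their components are generated in degree at most $B'$. Take $H\ge B'$ as in Lemma \ref{lemma4.2}.

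Given $\bfp\in \cP^n$, write $\bfp^{(i)}$ for the tuple with $p_i$ omitted, and put $q=p_1\cdots p_n$. For a class $\bfa$ modulo $q$, let $\cZ$ be the collection of all irreducible components of the sets $W(\bfp^{(i)},\bfa)$ $(1\le i\le n)$. We define $W_{m-1}(\bfp,\bfa)$ to be the union of the following sets:
\begin{enumerate}
\item[(i)] the members of $\cZ$ of dimension less than $m$;
\item[(ii)] the singular loci of the $m$-dimensional members of $\cZ$, and the intersections of distinct pairs of these members;
\item[(iii)] for each $m$-dimensional $Z\in \cZ$, the section of $Z$ by one polynomial of degree at most $H$ that vanishes on $\{\bfy\in \cS\cap Z:\bfy\equiv \bfa \pmod q\}$ but not on $Z$, whenever such a polynomial exists.
\end{enumerate}
This union has dimension at most $m-1$ and degree $O(1)$.

To verify the covering property, fix $\bfx\in \cS$. Call an $m$-dimensional component $Z$ of one of the sets of $W$ {\it saturated} if every polynomial of degree at most $B'$ vanishing on $\cS\cap Z$ vanishes on $Z$. These polynomials are the solutions of a linear system with integral coefficients of size at most $P^{B'}$. By Cramer's rule, the ideal of a saturated $Z$ is therefore generated by integral polynomials of degree at most $B'$ with coefficients of size $P^{O(1)}$. If $\bfx$ is a smooth point of such a $Z$, then some Jacobian minor of order $N-m$ of these generators is non-zero at $\bfx$. We fix one, and denote its value by $J(Z,\bfx)$. This is a non-zero integer of size $P^{O(1)}$, and so it has $O(1)$ divisors in $\cP$.

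For each $i$, the components of $W(\bfp^{(i)},\bfx)$ are $O(1)$ in number, and they do not depend on $p_i$. Hence all but a proportion $o(1)$ of the tuples $\bfp$ have the following three properties. The primes $p_i$ are distinct. One has $\bfx\in W(\bfp^{(i)},\bfx)$ for every $i$. Finally, for every $i$, one has $p_i\nmid J(Z,\bfx)$ whenever $Z$ is a saturated component of $W(\bfp^{(i)},\bfx)$ having $\bfx$ as a smooth point.

Take such a tuple, and suppose that $\bfx\notin W_{m-1}(\bfp,\bfx)$. By (i) and (ii), exactly one member $Z$ of $\cZ$ contains $\bfx$, it has dimension $m$, and it is smooth at $\bfx$. In particular, this variety is a component of $W(\bfp^{(i)},\bfx)$ for {\it every} $i$. No polynomial of the kind described in (iii) can exist for $Z$, since it would vanish at $\bfx$. As $H\ge B'$, it follows that $Z$ is saturated, whence $J(Z,\bfx)$ is coprime to $q$. Moreover, since $\bfx\in Z\setminus \cT$, one has $(\deg Z)^{-1/m}\le \theta_m$, while $q\ge P^{\theta_m+\eta}$. Lemma \ref{lemma4.2} now supplies a polynomial of the kind described in (iii). This contradiction establishes the claim.

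By averaging, there are distinct primes $p_1,\ldots ,p_{n_1}\in \cP$ and a set $\cS'\subseteq \cS$, with $|\cS'|\ge \frac12|\cS|$, such that
\[
\bfx\in W_m\bigl( (p_1,\ldots ,p_{n_{m+1}}),\bfx\bigr) \quad (\bfx\in \cS',\ 0\le m\le M).
\]
Put $q_m=p_1\cdots p_{n_m}$, so that $q_{M+1}=1$. By Lemma \ref{lemma4.3}, the points of $\cS'$ in any one class modulo $q_{m+1}$ meet $O((q_m/q_{m+1})^m)$ classes modulo $q_m$. Each class modulo $q_1$ contains $O(1)$ points of $\cS'$. We conclude that
\[
|\cS|\ll \prod_{m=1}^M(q_m/q_{m+1})^m=q_1q_2\cdots q_M\ll P^{\theta_1+\ldots +\theta_M+M(M+1)\eta},
\]
and the theorem follows on taking $\eta$ small.
\end{proof}

\section{A common generalisation of the two systems}
We now combine the work of the last two sections.

\begin{theorem}\label{theorem5.1}
There are absolute constants $k_0$ and $C$ with the following property. Suppose that $k\ge k_0$, $d\ge 1$, $b\in \{d,2d\}$ and
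\begin{equation}\label{5.1}
k<s\le \frac{k\log (dk)}{3\log\log (dk)}.
\end{equation}
Put $u=s-k$. Then the number of integral solutions of \eqref{2.1} with $|x_i|,|y_i|\le P$ that lie outside $\cT_s$ is $O(P^\lambda)$, where
\[
\lambda=u+C\Bigl( \frac{u}{\log (2du)}+(\log k)^2\Bigr) .
\]
\end{theorem}

A solution in positive integers lies in $\cT_s$ precisely when $\bfy$ is a permutation of $\bfx$. The case $s=k+1$, $b=2d$ is the system considered in \cite[\S5]{Woo2026}, where paucity is obtained for $d\le (3-2\sqrt{2})(k-1)$. For large $k$, Theorem \ref{theorem5.1} removes the restriction on $d$.

\begin{proof}[Proof of Theorem \ref{theorem5.1}]
Put $M=2s-k$, $U=u+2$ and $\Lambda=5\log k$. When $1\le m\le M$, write $G_m=\min \{m-U,k-1\}$, and define
\begin{equation}\label{5.2}
\phi_m=\begin{cases}1,&\text{when $G_m\le \Lambda$,}\\ \bigl( \Lambda/(dG_m)\bigr)^{G_m/m},&\text{when $G_m>\Lambda$.}\end{cases}
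\end{equation}
By Theorem \ref{theorem3.1}, every non-trivial irreducible subvariety of $\cV_s$ of dimension $m$ has degree at least $\phi_m^{-m}$. The numbers $\phi_m$ are non-increasing for $m\le s+1$, and non-decreasing for $s+1\le m\le M$. Hence the sequence $\theta_m=\max \{\phi_m,\phi_M\}$ is non-increasing. In view of Lemma \ref{lemma2.1}(e), we may apply Theorem \ref{theorem4.1} with this sequence, and
\[
\sum_{m=1}^M\theta_m\le U+\Lambda+\sum_{\Lambda<G<k}\phi_{U+G}+M\phi_M.
\]
The conclusion now follows from Lemma \ref{lemma7.1} below.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem1.1} and \ref{theorem1.2}]
Take $d=1$ in Theorem \ref{theorem5.1}. When $b=2$, the substitution $\mathbf z=(\bfx,-\bfy)$ identifies \eqref{2.1} with \eqref{1.1}, and $\cT_s$ with the set of trivial solutions. When $b=1$, we obtain \eqref{1.4}, and $\cT_s$ is the set of diagonal solutions. This gives the first assertion of each theorem. The second follows because \eqref{1.3} implies that $u/\log (2u)\ll k/\log\log k$.
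\end{proof}

\section{The limits of the method}
The dimension at which Theorem \ref{theorem3.1} becomes effective is correct to within $O(\log k)$. For example, let $\zeta$ be a primitive $(2k+1)$-th root of unity, and put
\[
z_i=\zeta^i\alpha+\zeta^{-i}\beta\quad (1\le i\le 2k+1),\qquad z_{2k+2}=0.
\]
On appending $s-k-1$ cancelling pairs, we obtain a non-trivial complex linear space of solutions of \eqref{1.1} having dimension $s-k+1$. Thus no argument resting only on the degrees of complex subvarieties can reduce the leading term $s-k$ in our exponents. We have no reason to believe that the secondary terms are sharp.

One expects paucity for all $s<k^2$ in \eqref{1.1}, and for all $s<k(k+1)/2$ in \eqref{1.4}. Our range \eqref{1.3} falls well short of these, and the obstruction lies in \S4, since Theorem \ref{theorem3.1} holds for every $s$. The varieties themselves have dimension $2s-k$ and degree at most $(2k)^k$. Once $s/(k\log k)$ is large, every $\theta_m$ in Theorem \ref{theorem4.1} must therefore be close to $1$, and the resulting bound exceeds $P^s$.

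\section{Appendix: an elementary sum}
It remains to prove the estimate used in \S5.

\begin{lemma}\label{lemma7.1}
Suppose that $k$ is large and that \eqref{5.1} holds. Then, in the notation of \eqref{5.2}, one has
\[
\sum_{\Lambda<G<k}\phi_{U+G}+M\phi_M\ll \frac{u}{\log (2du)}+(\log k)^2.
\]
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma_d$, so that its general term is $(\Lambda/(dG))^{G/(U+G)}$. We first show that
\begin{equation}\label{7.1}
\Sigma_1\ll U/\log U+\Lambda^2.
\end{equation}
When $G>U\log U$, the term is at most $(\Lambda/G)G^{U/G}\ll \Lambda/G$, and these terms contribute $O(\Lambda^2)$. When $U<G\le U\log U$, the term is at most $(\Lambda/G)^{1/2}$, giving a contribution $O((\Lambda U\log U)^{1/2})$. This is $O(\Lambda^2)$ when $U\le \Lambda^2$, and $O(U/\log U)$ otherwise. The terms with $G\le U$ contribute at most $\Lambda^2$ when $U\le \Lambda^2$. When $U>\Lambda^2$, one has $G/\Lambda\ge U^{1/4}$ for $G\ge U^{3/4}$, and so they contribute at most
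\[
U^{3/4}+\sum_{G\ge 1}\exp \Bigl( -\frac{G\log U}{8U}\Bigr) \ll \frac{U}{\log U}.
\]
This confirms \eqref{7.1}. When $d\ge 2$, we separate the ranges $G\le U$ and $G>U$ to obtain
\[
\Sigma_d\le \sum_{G\ge 1}d^{-G/(2U)}+d^{-1/2}\Sigma_1\ll U/\log d+\Lambda^2.
\]
Since also $\Sigma_d\le \Sigma_1$, the required bound for $\Sigma_d$ follows.

We turn to $M\phi_M$, recalling that $M=k+2u$ and
\[
\phi_M=\Bigl( \frac{\Lambda}{d(k-1)}\Bigr)^{(k-1)/M}.
\]
When $u\le k/\log k$, one has $\phi_M\le \Lambda (k-1)^{-1}k^{3u/k}$, whence $M\phi_M\ll \Lambda$. When $k/\log k<u\le k$, one has $(k-1)/M\ge 1/4$, and so
\[
M\phi_M\ll d^{-1/4}k^{4/5}\ll u/\log (2du).
\]
Finally, suppose that $u>k$. Then $M\le \min \{3u,2s\}$, and for large $k$ the hypothesis \eqref{5.1} gives
\[
\log (1/\phi_M)\ge \frac{k-1}{2s}\log \frac{d(k-1)}{\Lambda}\ge \log\log (dk).
\]
It also gives $2du\le (dk)^2$. Thus $M\phi_M\le 3u/\log (dk)\ll u/\log (2du)$, and the proof is complete.
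\end{proof}

\end{document}
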